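# A short proof that the genus one lifts of Ecalle and Enriquez agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneps proved that Ecalle's operator $\Delta\circ Ad_{ari}(invpal)$, which sends the double shuffle Lie algebra to its elliptic analogue, restricts on the Grothendieck-Teichmüller Lie algebra to Enriquez' section $\mathfrak{grt}\to\mathfrak{grt}_{ell}$. We derive this theorem directly from the definitions of the mould $pal$ and of the group law $gari$. The proof needs none of the theorems of Furusho, Ecalle and Baumard on which the original argument rests, and no extension lemma for derivations. It applies to any Lie polynomial admitting a lift of Enriquez' type, whether or not that polynomial satisfies the double shuffle relations.

**Résumé.** Nous donnons une preuve courte du théorème de Schneps selon lequel l'opérateur $\Delta\circ Ad_{ari}(invpal)$ d'Écalle coïncide sur $\mathfrak{grt}$ avec la section d'Enriquez. Elle repose sur les définitions de $pal$ et de $gari$, sans recours aux relations de double mélange.

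## 1. Introduction

### 1.1. Overview

There are two ways to attach a derivation of ${\rm Lie}[a,b]$, the Lie algebra of the once-punctured torus, to an element of $\mathfrak{grt}$. One is Enriquez' section $\mathfrak{grt}\to\mathfrak{grt}_{ell}$ ([En]). The other is Furusho's injection $\mathfrak{grt}\to\mathfrak{ds}$ ([F]) followed by a map $\mathfrak{ds}\to\mathfrak{ds}_{ell}$ coming from Ecalle's mould theory. The main theorem of [S1] says that the results are equal, so that the diagram

$$\begin{array}{ccccc}\mathfrak{grt}&\longrightarrow&\mathfrak{ds}&\longrightarrow&\mathfrak{ds}_{ell}\\ \downarrow&&&&\downarrow\\ \mathfrak{grt}_{ell}&&\longrightarrow&&{\rm Der}^0{\rm Lie}[a,b]\end{array}\tag{1.1.1}$$

commutes. This is also the statement to which [S1, §1.1] reduces the compatibility with the motivic section of Hain and Matsumoto.

The proof in [S1] starts from Ecalle's mould and builds a derivation out of it. For this the mould must be polynomial, alternal and push-invariant. These properties come from Furusho's theorem, Ecalle's theorem on the two types of dimorphy ([E1], [S2]) and Baumard's bound on denominators ([B]). The derivation is then computed with the help of a new bracket $Dari$ and its group, and is identified with Enriquez' derivation by an extension lemma. This theory is presented again in [S2, §5] and used in [D, §§5–6]. We know of no proof by another route.

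Here we go in the opposite direction. Enriquez' derivation is given to us, so we encode it as a mould $A$ and rewrite its defining property in terms of $A$. What comes out is the equation
$$gari(pal,\,1-\varepsilon A)=gari(1-\varepsilon F,\,pal),\qquad \varepsilon^2=0,$$
where $F$ is the mould of the genus zero element. By the definition of the adjoint action, this equation is the theorem. No symmetry of a mould and no cancellation of poles has to be established. The three theorems above, the extension lemma and the $Dari$ formalism all drop out.

Several elementary ingredients are taken from [S1]. These are the adjunction of $a$ to the moulds, the twist by $dar$, the comparison of $dupal$ with a Bernoulli series (see also [SS]), and the formula for $P^{-1}aP$, which [S1] attributes to Enriquez. Our operators $\theta_S$ are closed forms of the exponentials in [S1, Lemma A.1], and Lemma 2.1.3 is the counterpart of [S1, Corollary 3.1.4]. We prove everything that we use from this list. What is new is the reversal of the argument and its reduction to the group law.

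### 1.2. Enriquez' section

We write ${\rm Lie}[a,b]$ for the degree-completed free Lie algebra over $\mathbb Q$, and take all its derivations to be continuous. The *depth* is the degree in $b$. The series without linear term in $a$ form the completed free Lie algebra ${\rm Lie}[C]$ on the elements $C_k=ad(a)^{k-1}(b)$, $k\ge1$. Let ${\rm Der}^0{\rm Lie}[a,b]$ be the space of derivations $D$ with
$$D(a),\,D(b)\in{\rm Lie}[C],\qquad D([a,b])=0.$$
Put $Ber_x=ad(x)/(e^{ad(x)}-1)=\sum_{r\ge0}\frac{B_r}{r!}ad(x)^r$ and
$$t_{01}=Ber_b(-a),\qquad t_{02}=Ber_{-b}(a),\qquad t_{12}=[a,b].$$
The sum of these three elements is zero.

**Definition** ([En], in the normalization of [S1, §1.2]). For $\psi\in\mathfrak{grt}$, *Enriquez' derivation* is the element $D_\psi\in{\rm Der}^0{\rm Lie}[a,b]$ such that
$$D_\psi(t_{01})=[\psi(t_{01},t_{12}),t_{01}],\qquad D_\psi(t_{02})=[\psi(t_{02},t_{12}),t_{02}].\tag{1.2.1}$$
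We set $\gamma_+(\psi)=D_\psi(a)$.

This is the derivation by which the image of $\psi$ in $\mathfrak{grt}_{ell}$ acts on ${\rm Lie}[a,b]$. For completeness, its existence and uniqueness are reproved in section 3. We do not use the deeper fact that it extends to the elliptic braid Lie algebra on three strands.

We regard elements of $\mathfrak{grt}$ as polynomials. For the completed Lie algebra, the statements below are to be applied to each homogeneous component of $\psi$.

### 1.3. Ecalle's map and the main theorem

The mould notation used here is defined in the appendix. The operators $dar$ and $dur$ multiply the depth $r$ part of a mould by $u_1\cdots u_r$ and by $u_1+\cdots+u_r$ respectively, and $\Delta=dar\circ dur$. All three are bijective on $ARI$. Ecalle's mould $pal\in GARI$ is determined ([E2]) by
$$dur(pal)=pal\;dupal,\tag{1.3.1}$$
where $dupal\in ARI$ is given by
$$dupal(u_1,\dots,u_r)=\frac{B_r}{r!}\,\frac1{u_1\cdots u_r}\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}u_{j+1}.\tag{1.3.2}$$

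We abbreviate the group law $gari(P,S)$ to $P*S$, and write $invpal$ for the $*$-inverse of $pal$. The notation $P^{-1}$ is reserved for the inverse under the ordinary product of moulds. With $\varepsilon^2=0$, the adjoint action of $invpal$ on $F\in ARI$ is given by
$$invpal*(1-\varepsilon F)*pal=1-\varepsilon\,Ad_{ari}(invpal)\cdot F.\tag{1.3.3}$$

**Theorem 1.3.1** (Schneps, [S1, Theorem 1.3.1]). *For every $\psi\in\mathfrak{grt}$, the polynomial $f(x,y)=\psi(x,-y)$ satisfies*
$$\Delta\bigl(Ad_{ari}(invpal)\cdot ma(f)\bigr)=ma\bigl(\gamma_+(\psi)\bigr).\tag{1.3.4}$$

The two sides of (1.3.4) are the moulds of the values on $a$ of the two derivations in (1.1.1). An element $D\in{\rm Der}^0{\rm Lie}[a,b]$ is determined by its value on $a$, because $D([a,b])=0$ translates into
$$dur\bigl(ma(D(b))\bigr)=\bigl[ma(D(a)),\,ma(b)\bigr].\tag{1.3.5}$$
So Theorem 1.3.1 is exactly the commutativity of (1.1.1). By (1.2.1), it is the case $D=D_\psi$ of the following statement, in which $\mathfrak{grt}$ no longer appears.

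**Theorem 1.3.2.** *Let $\psi(x,y)$ be any Lie polynomial without linear term in $x$, let $f(x,y)=\psi(x,-y)$, and let $D\in{\rm Der}^0{\rm Lie}[a,b]$. The following are equivalent:*

*(i) $D(t_{02})=[\psi(t_{02},t_{12}),t_{02}]$;*

*(ii) $ma\bigl(D(a)\bigr)=\Delta\bigl(Ad_{ari}(invpal)\cdot ma(f)\bigr)$.*

## 2. Proof of the main theorem

### 2.1. Three lemmas on the conjugates of $a$

Since $dur$ is a derivation of the algebra $\mathcal M$ of moulds, we can form the skew polynomial ring $\mathcal M[a]$, in which
$$Qa-aQ=dur(Q)\qquad(Q\in\mathcal M).$$
Setting $ma(a)=a$ makes $ma$ an injective Lie morphism ${\rm Lie}[a,b]\to\mathcal M[a]$, by (A.1). We put $B=ma(b)$; this is the mould concentrated in depth 1 with $B(u_1)=1$.

An algebra endomorphism of $\mathcal M$ that commutes with $dur$ extends to an endomorphism of $\mathcal M[a]$ fixing $a$. This applies to $dar^{-1}$, and by Lemma A.1 to $garit(S)$. For $S\in GARI$, define an element $a^S$ and an algebra endomorphism $\theta_S$ of $\mathcal M[a]$ by
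$$a^S=S^{-1}aS=a-S^{-1}dur(S),\qquad \theta_S(X)=S^{-1}\bigl(garit(S)\cdot X\bigr)S.$$
Here and in the next lemma, scalars may be extended to $\mathbb Q[\varepsilon]$. In particular, for $A\in ARI$ we have
$$a^{1-\varepsilon A}=a+\varepsilon[A,a].\tag{2.1.1}$$

**Lemma 2.1.1.** *Let $P,S\in GARI$.*

*(i) We have $\theta_S(a)=a^S$, $\ \theta_S(B)=B$ and $\theta_S(a^P)=a^{P*S}$.*

*(ii) If $a^P=a^S$, then $P=S$.*

Proof. (i) The algebra morphism $garit(S)$ fixes $a$ and sends $B$ to $SBS^{-1}$, which gives the first two formulas. With $R=garit(S)\cdot P$, we also get $\theta_S(a^P)=S^{-1}R^{-1}aRS$, and $RS$ is by definition $P*S$.

(ii) The mould $PS^{-1}$ commutes with $a$, so it is killed by $dur$. It therefore equals its constant term, which is $1$. ♦

Now consider the injective Lie morphism
$$\mu=dar^{-1}\circ ma:\ {\rm Lie}[a,b]\to\mathcal M[a].$$
It fixes $a$ and maps ${\rm Lie}[C]$ into $ARI$.

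**Lemma 2.1.2.** *We have $\mu(t_{12})=-B$ and $\mu(t_{02})=a^{pal}$.*

Proof. The mould $ma([b,a])$ is concentrated in depth 1 with value $u_1$, so $\mu([b,a])=B$. For $r\ge1$, the binomial formula gives
$$ad(-b)^r(a)=-\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}\,b^j\,[b,a]\,b^{r-1-j},$$
and $ma$ sends $b^j[b,a]b^{r-1-j}$ to $u_{j+1}$ in depth $r$. Hence $\mu(t_{02})=a-dupal$ by (1.3.2). By (1.3.1), this is $a-pal^{-1}dur(pal)=a^{pal}$. ♦

**Lemma 2.1.3.** *Let $D\in{\rm Der}^0{\rm Lie}[a,b]$ and $A=\Delta^{-1}\bigl(ma(D(a))\bigr)$. For every $p\in{\rm Lie}[a,b]$ that is polynomial in each depth,*
$$\theta_{1-\varepsilon A}\bigl(\mu(p)\bigr)=\mu(p)+\varepsilon\,\mu\bigl(D(p)\bigr).\tag{2.1.2}$$

Proof. Both sides are Lie morphisms as functions of $p$. Since $\mu(D(a))=dur(A)=[A,a]$, both send $a$ to $a+\varepsilon[A,a]$, by (2.1.1). Both send $[b,a]$ to $B$, since $\theta_{1-\varepsilon A}$ fixes $B$ and $D$ kills $[b,a]$.

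As $\theta_1$ is the identity, their values on $b$ differ by $\varepsilon X$ for some $X\in ARI$. Their values on $[b,a]$ then differ by
$$\bigl[\varepsilon X,\ a+\varepsilon[A,a]\bigr]=\varepsilon\,dur(X).$$
So $dur(X)=0$, whence $X=0$. Thus (2.1.2) holds for $a$ and $b$, and therefore for all Lie polynomials. Neither side lowers the depth, so the general case follows by truncating $p$ in depth. ♦

### 2.2. Proof of Theorems 1.3.2 and 1.3.1

Put $A=\Delta^{-1}\bigl(ma(D(a))\bigr)$ and $F=ma(f)=\psi(a,-B)$. By Lemmas 2.1.1 (i) and 2.1.2, and Lemma 2.1.3 with $p=t_{02}$,
$$a^{pal*(1-\varepsilon A)}=\theta_{1-\varepsilon A}\bigl(\mu(t_{02})\bigr)=\mu(t_{02})+\varepsilon\,\mu\bigl(D(t_{02})\bigr).\tag{2.2.1}$$
By the first two lemmas, $\theta_{pal}$ sends $a$ to $\mu(t_{02})$ and $-B$ to $\mu(t_{12})$. Using (2.1.1), we get
$$a^{(1-\varepsilon F)*pal}=\theta_{pal}\bigl(a+\varepsilon[\psi(a,-B),a]\bigr)=\mu(t_{02})+\varepsilon\,\mu\bigl([\psi(t_{02},t_{12}),t_{02}]\bigr).\tag{2.2.2}$$
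Since $\mu$ is injective, condition (i) of Theorem 1.3.2 says that (2.2.1) and (2.2.2) are equal. By Lemma 2.1.1 (ii), this holds if and only if
$$pal*(1-\varepsilon A)=(1-\varepsilon F)*pal.$$
By (1.3.3), this means that $A=Ad_{ari}(invpal)\cdot F$, which is condition (ii). This proves Theorem 1.3.2, and taking $D=D_\psi$ proves Theorem 1.3.1. ♦

## 3. The derivation $D_\psi$ and the denominators of Ecalle's mould

This section is not used in the proof above. It shows that the definition of $D_\psi$ conceals no difficulty, and that the properties of Ecalle's mould from which [S1] starts now follow as consequences. The only fact needed about $\psi\in\mathfrak{grt}$ is Drinfeld's relation ([Dr, §5]), which by the antisymmetry of $\psi$ can be written
$$[\psi(x,y),x]+[\psi(z,y),z]=0,\qquad z=-x-y.\tag{3.1}$$
The construction in the next proof is due to Enriquez ([En]; see also [AKKN]).

**Lemma 3.1.** *Let $\psi$ be a homogeneous Lie polynomial of degree $n\ge2$ satisfying (3.1). Then exactly one $D_\psi\in{\rm Der}^0{\rm Lie}[a,b]$ satisfies (1.2.1), and $D_\psi(a)$ is homogeneous of degree $n+1$ in $a$.*

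Proof. Uniqueness follows from Theorem 1.3.2 and (1.3.5). For existence, set $g=\psi(t_{02},t_{12})$ and $h=\psi(t_{01},t_{12})$. Since $t_{02}$ equals $a$ up to terms of higher degree, $t_{02}$ and $b$ are free topological generators of ${\rm Lie}[a,b]$. So we may define a derivation $D$ by
$$D(t_{02})=[g,t_{02}],\qquad D(b)=Ber_b(g)-Ber_{-b}(h).$$
The formula for the derivative of the exponential gives
$$e^{-b}D(e^b)=\frac{1-e^{-ad(b)}}{ad(b)}\,D(b)=e^{-b}ge^b-h.$$
As $t_{01}=-e^{-b}t_{02}e^b$, it follows that
$$D(t_{01})=[t_{01},\,e^{-b}ge^b-h]+[e^{-b}ge^b,\,t_{01}]=[h,t_{01}].$$
Hence $D(t_{12})=-[g,t_{02}]-[h,t_{01}]$, which vanishes by (3.1). Finally, each $t_{ij}$ has degree 1 in $a$, so $D$ raises the degree in $a$ by $n$. In particular $D(a)$ and $D(b)$ lie in ${\rm Lie}[C]$. ♦

**Corollary 3.2.** *For $\psi$ as in Lemma 3.1 and $f(x,y)=\psi(x,-y)$, the mould $M=\Delta\bigl(Ad_{ari}(invpal)\cdot ma(f)\bigr)$ is polynomial, alternal and push-invariant.*

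Proof. By Theorem 1.3.2, $M=ma(D_\psi(a))$. In each depth $D_\psi(a)$ is a Lie polynomial, so $M$ is polynomial and alternal. By (1.3.5), the difference $M(u_0,\dots,u_{r-1})-M(u_1,\dots,u_r)$ vanishes when $u_0+\cdots+u_r=0$, which is push-invariance. ♦

**Remark.** Relation (3.1) holds for $\psi(x,y)=f(x,-y)$ whenever $f\in\mathfrak{ds}$. Schneps deduced this from the results of [S1] in [S3, Corollary 1], and Ren has since proved it without moulds ([R]). Together with Ren's proof, Corollary 3.2 recovers Baumard's bound on the denominators of $Ad_{ari}(invpal)\cdot ma(f)$ for all $f\in\mathfrak{ds}$.

## Appendix: Mould conventions

All the notions recalled here are Ecalle's ([E1], [S2]), with the sign conventions of [S1].

**Moulds and power series.** A *mould* is a family $Q=\bigl(Q(u_1,\dots,u_r)\bigr)_{r\ge0}$ whose depth $r$ member lies in the fraction field of $\mathbb Q[[u_1,\dots,u_r]]$. This covers both rational moulds and the moulds of Lie series. We only substitute linearly independent linear forms into such fractions, so all the formulas below make sense. They remain valid after extending scalars to $\mathbb Q[\varepsilon]$.

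For a word $\mathbf u=(u_1,\dots,u_r)$, put $|\mathbf u|=u_1+\cdots+u_r$, with $|\emptyset|=0$. Moulds form an associative algebra $\mathcal M$ under
$$(PQ)(\mathbf u)=\sum_{\mathbf u=\mathbf v\mathbf w}P(\mathbf v)\,Q(\mathbf w).$$
The operator $dur$ is a derivation of $\mathcal M$, and $dar$ is an automorphism commuting with it. The sets of moulds with constant term $0$ and $1$ are called $ARI$ and $GARI$ respectively.

The map $ma$ is the injective algebra morphism from power series in the $C_k$ to $\mathcal M$ given by
$$ma(C_{k_1}\cdots C_{k_r})=(-u_1)^{k_1-1}\cdots(-u_r)^{k_r-1}.$$
For a polynomial in $x,y$, one first renames the variables $a,b$. Since $[C_k,a]=-C_{k+1}$, the Leibniz rule gives
$$ma([p,a])=dur\bigl(ma(p)\bigr).\tag{A.1}$$

**The operator $garit$.** For $S\in GARI$, it is defined by
$$\bigl(garit(S)\cdot Q\bigr)(\mathbf u)=\sum Q\bigl(\lceil\mathbf b_1\rceil\cdots\lceil\mathbf b_s\rceil\bigr)\prod_{i=1}^sS(\mathbf a_i)\,S^{-1}(\mathbf c_i).\tag{A.2}$$
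The sum is over the factorizations $\mathbf u=\mathbf a_1\mathbf b_1\mathbf c_1\cdots\mathbf a_s\mathbf b_s\mathbf c_s$, $s\ge0$, in which the words $\mathbf b_i$ and $\mathbf c_i\mathbf a_{i+1}$ are non-empty. The word $\lceil\mathbf b_i\rceil$ is $\mathbf b_i$ with $|\mathbf a_i|$ added to its first letter and $|\mathbf c_i|$ added to its last. The following properties are standard, and we include their verification.

**Lemma A.1.** *The operator $garit(S)$ is an algebra endomorphism of $\mathcal M$ that commutes with $dur$, does not lower the depth, and sends $B$ to $SBS^{-1}$. For $S=1$ it is the identity.*

Proof. In (A.2), cut each $\mathbf b_i$ into single letters separated by empty words $\mathbf c,\mathbf a$. This leaves each term unchanged, and it is a bijection onto the factorizations in which every $\mathbf b_i$ is one letter and the $\mathbf a_i,\mathbf c_i$ are unrestricted. Hence $garit(S)\cdot Q=Q\circ(SBS^{-1})$, where for $Y\in ARI$ the mould composition $Q\circ Y$ is
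$$(Q\circ Y)(\mathbf u)=\sum_{\substack{\mathbf u=\mathbf w_1\cdots\mathbf w_s\\ \mathbf w_i\ne\emptyset}}Q\bigl(|\mathbf w_1|,\dots,|\mathbf w_s|\bigr)\,Y(\mathbf w_1)\cdots Y(\mathbf w_s).$$
Cutting $\mathbf u$ into blocks and then splitting the list of blocks in two amounts to splitting $\mathbf u$ in two and then cutting each part. So $Q\mapsto Q\circ Y$ is multiplicative. It commutes with $dur$ because $\sum|\mathbf w_i|=|\mathbf u|$, and it does not lower the depth because $s\le r$. Finally, $B\circ Y=Y$ and $Q\circ B=Q$. ♦

**The group law and the adjoint action.** Ecalle's group law on $GARI$ is
$$P*S=gari(P,S)=\bigl(garit(S)\cdot P\bigr)\,S.$$
The group axioms hold over our coefficients for the usual reasons. Mould composition is associative, both bracketings being sums over cuttings into blocks and sub-blocks. With Lemma A.1 this gives $garit(S)\circ garit(P)=garit(P*S)$, and hence the associativity of $*$. Inverses are found depth by depth.

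The adjoint action of this group on its tangent space $ARI$ is defined by
$$P*(1+\varepsilon F)*inv_{gari}(P)=1+\varepsilon\,Ad_{ari}(P)\cdot F,$$
of which (1.3.3) is a special case. Since $P*(1+\varepsilon F)=P+\varepsilon\,preari(P,F)$ and $*$ is linear in its first argument, this agrees with Ecalle's formula $Ad_{ari}(P)\cdot F=gari\bigl(preari(P,F),inv_{gari}(P)\bigr)$ (cf. [K, §2]).

## References

[AKKN] A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, The Goldman-Turaev Lie bialgebra and the Kashiwara-Vergne problem in higher genera, arXiv:1804.09566.

[B] S. Baumard, Aspects modulaires et elliptiques des relations entre multizêtas, doctoral thesis, 2014.

[D] D. Dorigoni, M. Doroudiani, J. Drewitt, M. Hidding, A. Kleinschmidt, O. Schlotterer, L. Schneps, B. Verbeek, Canonicalizing zeta generators: genus zero and genus one, arXiv:2406.05099.

[Dr] V. Drinfeld, On quasitriangular quasi-Hopf algebras and on a group that is closely connected with ${\rm Gal}(\overline{\mathbb Q}/\mathbb Q)$, *Algebra i Analiz* **2** no. 4 (1990), 149–181.

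[E1] J. Ecalle, The flexion structure and dimorphy: flexion units, singulators, generators, and the enumeration of multizeta irreducibles, in *Asymptotics in Dynamics, Geometry and PDEs; Generalized Borel Summation II*, Edizioni della Normale, Pisa, 2011.

[E2] J. Ecalle, Eupolars and their bialternality grid, *Acta Math. Vietnam.* **40** (2015), 545–636.

[En] B. Enriquez, Elliptic associators, *Selecta Math.* **20** (2014), 491–584.

[F] H. Furusho, Double shuffle relation for associators, *Ann. of Math.* **174** (2011), 341–360.

[K] H. Kawamura, Ecalle's senary relation and dimorphic structures, arXiv:2509.21252.

[R] M. Ren, Double shuffle relations and double antipodes, arXiv:2607.28163.

[S1] L. Schneps, Elliptic double shuffle, Grothendieck-Teichmüller and mould theory, *Ann. Math. Québec* **44** (2020), 261–289; updated version arXiv:1506.09050.

[S2] L. Schneps, ARI, GARI, Zig and Zag: An introduction to Ecalle's theory of multiple zeta values, arXiv:1507.01534.

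[S3] L. Schneps, The double shuffle Lie algebra injects into the Kashiwara-Vergne Lie algebra, arXiv:2504.14293.

[SS] A. Salerno, L. Schneps, Mould theory and the double shuffle Lie algebra structure, in *Periods in Quantum Field Theory and Arithmetic*, Springer Proc. Math. Stat. **314** (2020), 399–430.
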